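\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent\textbf{Proof. }}{\hfill$\Box$\medskip}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathfrak{Z}}
\newcommand{\Erec}{E_{\mathrm{rec}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title{Outer Factorization and the Full Automorphism Group of a Hardy Algebra}
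\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose $H^{\infty}(E)$ is the Hardy algebra of a $W^{*}$-correspondence $E$ over a von Neumann algebra $M$. We determine all of its algebra automorphisms when it is semiprime, as it is for every $E$ if $M$ is a factor. Each one is the product of an inner automorphism, an automorphism induced by a symmetry of $E$, and a M\"obius transformation. Nothing is assumed about continuity or about the image of $M$. For an arbitrary $E$, a bounded automorphism has the same description, up to a factor that fixes $M$ and the recurrent part of $E$. The inner automorphism is found by maximizing a Szeg\H{o} functional over a convex set of Toeplitz operators. The same method shows that every bounded derivation of a semiprime Hardy algebra is inner. We illustrate the results with graph algebras and analytic crossed products.
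\end{abstract}

\section{Introduction}

To a $W^{*}$-correspondence $E$ over a von Neumann algebra $M$, Muhly and Solel \cite{MS04} attached an ultraweakly closed operator algebra $H^{\infty}(E)$, the Hardy algebra of $E$. Its elements may be regarded as analytic functions on a ball, and in \cite{MS08} they used this point of view to study its automorphisms. They found two families: the automorphisms induced by unitary maps of $E$, and the M\"obius transformations determined by central vectors of $E$. Their structure theorem concerns automorphisms that are completely isometric, ultraweakly continuous and equal to the identity on $M$, and it requires the center of $M$ to be atomic.

When $M=E=\mathbb{C}$, no such hypotheses are needed, since every automorphism of $H^{\infty}(\mathbb{D})$ is composition with a conformal map of the disc. When $H^{\infty}(E)$ is noncommutative, conjugation by an invertible element usually fails to be isometric and may move $M$. The question is whether these inner automorphisms are all that the isometric theory misses. For $M=\mathbb{C}$ and $E=\mathbb{C}^{n}$ this is the problem, going back to Davidson and Pitts \cite{DP98}, of whether the quasi-inner automorphisms of $\mathcal{L}_{n}$ are inner (see also \cite{SSS}). It was solved recently by Shamovich \cite[Theorem 5.2]{Sh26}, through a study of similarity orbits of matrix tuples. A general Hardy algebra, however, need not have any finite dimensional representations. For other coefficient algebras, Ardila \cite{Ar} has analyzed the group found in \cite{MS08}, and Katsoulis and Kribs \cite{KK04} have studied the continuity and the invariants of isomorphisms of graph algebras. As Katsoulis and Ramsey point out in \cite{KR}, a basic difficulty when the coefficients do not commute is that an algebraic isomorphism need not preserve the diagonal.

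Our first aim is to answer the question for every semiprime Hardy algebra. Semiprimeness amounts to a recurrence property of $E$ (Definition \ref{recurrent}). It holds for \emph{every} correspondence over a factor, for every graph whose edges all lie on cycles, and for every conservative dynamical system. In Theorem \ref{main} we prove that if $E$ is recurrent, then each algebra isomorphism of $H^{\infty}(E)$ onto a Hardy algebra $H^{\infty}(F)$ has the form
\[
\Ad(g)\circ\alpha_{\sigma,u}\circ\alpha_{\gamma}.
\]
Here $g$ is an invertible element of $H^{\infty}(F)$, $(\sigma,u)$ is an isomorphism of correspondences, and $\alpha_{\gamma}$ is a M\"obius transformation. Thus the algebraic structure of $H^{\infty}(E)$ determines its diagonal and all of its matrix norms, up to conjugation by one invertible element. Without recurrence, a bounded isomorphism has one more factor, which fixes $M$ and the recurrent part of $E$ (Theorem \ref{general}). We do not classify these extra factors, but we show that recurrence is exactly what is needed to rule them out for $E\oplus E$ (Proposition \ref{sharp}).

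The element $g$ comes from an extremal problem. Given an isomorphism $\alpha$, we consider the Toeplitz operators $\sum\alpha(\xi_{i})^{*}\alpha(\xi_{i})$, where the $\xi_{i}$ are creation operators with $\sum\xi_{i}^{*}\xi_{i}=I$. These operators and their ultraweak limits have invertible outer factors, and among those factors there is one whose constant term is largest. Its maximality forces equality in a Bessel inequality, and that equality says that conjugation by the factor makes $\alpha$ linear (Theorem \ref{extremal}).

Our second aim is the infinitesimal version of this result. In Theorem \ref{derivations} we extend the Kadison--Sakai theorem by showing that all bounded derivations of a semiprime Hardy algebra are inner. For $M=\mathbb{C}$ this is due to Huang, Ma and Wei \cite{HMW}, and graph algebras are treated in \cite{HM}. The last section contains examples.

Several of our tools are adaptations of known ones. The factorization in Proposition \ref{outer} is of Szeg\H{o}'s type; see \cite{Po95} for $M=\mathbb{C}$ and \cite{He} for inner-outer factorization in Hardy algebras. The use of Grothendieck's inequality in Lemma \ref{bounds} follows Haagerup's work on the similarity problem \cite{Ha83}. Averaging over $C^{*}$-convex combinations appears in \cite{CE,Ma}. Lemma \ref{leading} is modeled on the peak function arguments of Amar and Lederer and of Ueda \cite{Ue}. Finally, solving a cohomological equation by taking a supremum along orbits is a familiar device in ergodic theory.

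\section{Preliminaries}

We keep the conventions of \cite{MS08}. In particular, left actions are unital and normal, and tensor products and direct sums are completed so as to be self-dual. We use the following facts from \cite{Pa}. A bounded module map extends uniquely to the self-dual completions, where it is adjointable and hence ultraweakly continuous. Each vector has a polar decomposition $\xi=v|\xi|$, where $|\xi|=\ip{\xi}{\xi}^{1/2}$ and $p=\ip{v}{v}$ is the support projection of $|\xi|$. With this notation,
\begin{equation}\label{support}
\xi\otimes\zeta=0\iff p\zeta=0.
\end{equation}

Throughout, $E$ and $F$ are $W^{*}$-correspondences over $M$ and $N$, and we abbreviate
\[
\A=H^{\infty}(E),\qquad\B=H^{\infty}(F).
\]
Thus $\A$ is the ultraweakly closed algebra generated by $M$ and the creation operators on the Fock space $\F(E)=\bigoplus_{n\geq0}E^{\otimes n}$. We identify $\xi\in E^{\otimes n}$ with its creation operator and call it \emph{homogeneous of degree $n$}. So $\xi\eta=\xi\otimes\eta$, and $\xi^{*}\eta=\ip{\xi}{\eta}$ when the degrees agree. The vector $1\in M\subseteq\F(E)$ is denoted $\Omega$. When a Hilbert space is needed, we represent $M$ faithfully and normally on $H$ and let $\mathcal{L}(\F(E))$ act on $\F(E)\otimes H$, which contains $H$ as its zeroth summand. We write $\Ad(g)X=gXg^{-1}$. An \emph{isomorphism} of algebras is a bijective, complex linear, multiplicative map.

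Each $X\in\mathcal{L}(\F(E))$ has Fourier coefficients $\E_{n}(X)$, $n\in\mathbb{Z}$, with respect to the gauge action. The Ces\`aro means $\Sigma_{l}(X)$ of its Fourier series are bounded by $\|X\|$ and converge ultraweakly to $X$. The operator $X$ lies in $\A$ precisely when $\E_{n}(X)\in E^{\otimes n}$ for $n\geq0$ and $\E_{n}(X)=0$ for $n<0$ (see \cite[Section 2]{MS04}). In that case
\begin{equation}\label{parseval}
\ip{X\Omega}{X\Omega}=\sum_{n\geq0}\E_{n}(X)^{*}\E_{n}(X).
\end{equation}
The first nonzero coefficient of $X$ is its \emph{leading coefficient}. Let $\A_{n}$ be the ultraweakly closed ideal of those $X\in\A$ whose coefficients of degree less than $n$ vanish. Then $\A_{n}\A_{m}\subseteq\A_{n+m}$ and $\bigcap\A_{n}=0$, so $\A_{1}$ contains no nonzero idempotent. The map $\E_{0}$ is a homomorphism of $\A$ onto $M$.

We call $Q\in\mathcal{L}(\F(E))$ a \emph{Toeplitz operator} if it belongs to the ultraweak closure of $\A+\A^{*}$. The following properties are checked on homogeneous elements and their adjoints, and extend by ultraweak continuity.
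\begin{itemize}
\item[(T1)] If $Q$ is Toeplitz and $X,Y\in\A$, then $X^{*}QY$ is Toeplitz.
\item[(T2)] If $Q$ is Toeplitz, then $\E_{n}(Q)$ and $\E_{-n}(Q)^{*}$ lie in $E^{\otimes n}$ for $n\geq0$. Consequently, if $Q\Omega\in M$, then $Q^{*}\in\A$.
\item[(T3)] The compression of a Toeplitz operator $Q$ to $\bigoplus_{m\geq n}E^{\otimes m}=\F(E)\otimes E^{\otimes n}$ is $Q\otimes I$.
\end{itemize}

The next definition isolates the dynamical property that we need.

\begin{definition}\label{recurrent}
A central projection $w\in M$ is \emph{absorbing} if $(1-w)Ew=0$. The \emph{recurrent part} of $E$ is
\[
\Erec=\{\xi\in E: w\xi=\xi w\text{ for every absorbing }w\},
\]
and $E$ is \emph{recurrent} if $\Erec=E$.
\end{definition}

Every correspondence over a factor is recurrent. Note also that each bimodule map of $E$ leaves $\Erec$ invariant.

Absorbing projections arise as follows. Let $\mathcal{S}$ be a set of homogeneous elements that is closed under left multiplication by $M$ and by $E$. Its left annihilator in $M$ is an ultraweakly closed ideal, say $M(1-w)$ with $w=w(\mathcal{S})$ a central projection. By (\ref{support}), a homogeneous $\xi$ satisfies
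\begin{equation}\label{annihilator}
\xi\mathcal{S}=0\iff\xi w=0.
\end{equation}
Since $(1-w)E\mathcal{S}=0$, the projection $w$ is absorbing.

\begin{lemma}\label{semiprime}
The correspondence $E$ is recurrent if and only if $\A$ is semiprime, that is, if and only if $X\A X=0$ implies $X=0$.
\end{lemma}

\begin{proof}
If $w$ is absorbing, then $(1-w)\A w=0$, so $X\A X=0$ for all $X\in wE(1-w)$. If $\A$ is semiprime, it follows that $wE(1-w)=0$, and $w$ commutes with $E$.

Conversely, let $E$ be recurrent and suppose that $X\neq0$ and $X\A X=0$. Let $\zeta$ be the leading coefficient of $X$, let $\mathcal{S}=\{\eta\zeta:\eta\text{ homogeneous}\}$, and put $w=w(\mathcal{S})$. Then $w\zeta=\zeta$. Also $\zeta\mathcal{S}=0$, so $\zeta w=0$. This is impossible, because $w$ commutes with $M$ and $E$, and hence with $\A$.
\end{proof}

Recurrence will enter our extremal arguments through the following lemma.

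\begin{lemma}\label{poincare}
Let $P\in\mathcal{L}(E)$ be a bimodule map with $0\leq P\leq I$. If there is a $c>0$ such that $P^{\otimes n}\geq cI$ for all $n$, then $P\xi=\xi$ for all $\xi\in\Erec$.
\end{lemma}

\begin{proof}
Fix $0<t<1$, and let $e$ be the spectral projection of $P$ for $[0,t]$. It is a bimodule map, so it suffices to show that $eE\cap\Erec=0$. Let $\mathcal{S}_{j}$ be the set of elementary tensors, of any length, having at least $j$ factors in $eE$. We include $M$ in $\mathcal{S}_{0}$. If $\zeta\in\mathcal{S}_{j}$ has degree $n$, then
\[
c\ip{\zeta}{\zeta}\leq\ip{\zeta}{P^{\otimes n}\zeta}\leq t^{j}\ip{\zeta}{\zeta}.
\]
So the absorbing projections $w_{j}=w(\mathcal{S}_{j})$ decrease from $w_{0}=1$ and vanish for large $j$. If $\xi\in eE$, then $\xi\mathcal{S}_{j}\subseteq\mathcal{S}_{j+1}$, and (\ref{annihilator}) gives $(1-w_{j+1})\xi w_{j}=0$. If $\xi$ also lies in $\Erec$, this says that $\xi w_{j}=\xi w_{j+1}$ for all $j$. Hence $\xi=0$.
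\end{proof}

We end the section by describing the two families of completely isometric isomorphisms. An isomorphism $(\sigma,u)$ of $E$ onto $F$ consists of a $*$-isomorphism $\sigma:M\to N$ and a linear bijection $u:E\to F$ such that
\[
u(a\xi b)=\sigma(a)u(\xi)\sigma(b),\qquad\ip{u\xi}{u\eta}=\sigma(\ip{\xi}{\eta}).
\]
It identifies the Fock spaces. So it induces a completely isometric, ultraweakly continuous isomorphism $\alpha_{\sigma,u}:\A\to\B$ that extends $\sigma$ and $u$.

The center of $E$ is $\Z(E)=\{\gamma\in E:a\gamma=\gamma a\text{ for all }a\in M\}$. For $\gamma\in\Z(E)$, the element $\ip{\gamma}{\gamma}$ is central in $M$. If $\|\gamma\|\leq1$, we put $\Delta=(1-\ip{\gamma}{\gamma})^{1/2}$, and we let $\Delta_{*}\in\mathcal{L}(E)$ be the positive square root of the bimodule map $\xi\mapsto\xi-\gamma\ip{\gamma}{\xi}$. Set
\[
\mathbb{B}(E)=\{\gamma\in\Z(E):\|\gamma\|\leq1\text{ and }\Delta\text{ has support }1\}.
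\]
When $M$ has finite dimensional center, this is the open unit ball of $\Z(E)$. For $\|\gamma\|<1$, define
\begin{equation}\label{mobius}
V_{\gamma}(\xi)=\ip{\gamma}{\xi}-\Delta(I-\gamma)^{-1}(\Delta_{*}\xi)\in\A,\qquad\xi\in E.
\end{equation}
This is the image of $\xi$ under the M\"obius automorphism of \cite[Lemma 4.20]{MS08}. We need that automorphism for all $\gamma\in\mathbb{B}(E)$, and we construct it spatially, as Voiculescu did for $M=\mathbb{C}$ (see \cite{DP98}).

\begin{lemma}\label{mobiuslemma}
Let $\gamma\in\mathbb{B}(E)$, and let $z_{i}$, $i\geq1$, be the spectral projection of $\Delta$ for $(\frac{1}{i+1},\frac{1}{i}]$. There is a unitarily implemented automorphism $\alpha_{\gamma}$ of $\A$ that fixes $M$ elementwise and satisfies $\alpha_{\gamma}(\xi)=V_{\gamma z_{i}}(\xi)$ for $\xi\in z_{i}E$. Moreover, $\alpha_{\gamma}^{2}=id$ and $\E_{0}(\alpha_{\gamma}(\xi))=\ip{\gamma}{\xi}$ for $\xi\in E$.
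\end{lemma}

\begin{proof}
Suppose first that $\|\gamma\|<1$. The element $R=\Delta(I-\gamma)^{-1}$ commutes with $M$, so $V_{\gamma}$ is a bimodule map. We have
\[
R^{*}R=I+\gamma(I-\gamma)^{-1}+(I-\gamma^{*})^{-1}\gamma^{*}.
\]
Write $a=\ip{\gamma}{\xi}$ and $\xi'=\Delta_{*}\xi$, so that $V_{\gamma}(\xi)=a-R\xi'$ and $\gamma^{*}\xi'=\Delta a$. Then
\[
\xi'^{*}R^{*}R\xi'=\ip{\xi}{\xi}-a^{*}a+a^{*}R\xi'+(R\xi')^{*}a,\qquad
\xi'^{*}R^{*}R\Omega=a^{*}R\Omega.
\]
These identities and polarization give
\begin{equation}\label{wandering}
V_{\gamma}(\xi)^{*}V_{\gamma}(\eta)=\ip{\xi}{\eta},\qquad V_{\gamma}(\xi)^{*}R\Omega=0.
\end{equation}
Also $I-V_{\gamma}(\gamma)=\Delta R$ and $V_{\gamma}(\xi')=\Delta a-R(\xi-\gamma a)$, whence
\begin{equation}\label{involution}
\xi=\ip{\gamma}{\xi}-\Delta(I-V_{\gamma}(\gamma))^{-1}V_{\gamma}(\Delta_{*}\xi).
\end{equation}
Here $\|V_{\gamma}(\gamma)\|=\|\gamma\|<1$.

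For general $\gamma\in\mathbb{B}(E)$, we have $\sum z_{i}=1$ and $\|\gamma z_{i}\|<1$. Put
\[
V(\xi)=\sum_{i}V_{\gamma z_{i}}(z_{i}\xi),\qquad\nu=\sum_{n\geq0}\gamma^{\otimes n}\Delta\in\F(E).
\]
The terms of the first sum have orthogonal ranges, so by (\ref{wandering}) it converges strongly and $V(\xi)^{*}V(\eta)=\ip{\xi}{\eta}$. The vector $\nu$ commutes with $M$, satisfies $\ip{\nu}{\nu}=1$, and is annihilated by each $V(\xi)^{*}$. Hence there is an isometry $U\in\mathcal{L}(\F(E))$, commuting with $M$, such that $U\Omega=\nu$ and $U\xi=V(\xi)U$ for $\xi\in E$.

By (\ref{involution}), applied to $\gamma z_{i}$ and $\xi\in z_{i}E$, the ultraweakly closed algebra generated by $M$ and $V(E)$ is $\A$. So the range of $U$ is invariant under $\A$. It contains $(I-\gamma)\nu=\Omega\Delta$, hence $\Omega$, and therefore $U$ is unitary. We take $\alpha_{\gamma}=\Ad(U)$. Equation (\ref{involution}) shows that $\alpha_{\gamma}^{2}$ fixes each $z_{i}E$, and the last assertion follows from (\ref{mobius}).
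\end{proof}

\begin{remark}
Parameters of norm one cannot be avoided, even when the center is atomic. If $M=E=\ell^{\infty}$, then $\A=\ell^{\infty}(H^{\infty}(\mathbb{D}))$, and any sequence of conformal maps of the disc gives a completely isometric automorphism. So in \cite[Theorem 4.22]{MS08}, which we shall not use, $\gamma$ should be allowed to range over $\mathbb{B}(E)$.
\end{remark}

\section{Outer factorization and an extremal problem}

In this section we construct the element that implements the inner part of an isomorphism. For a positive invertible Toeplitz operator $Q$, set
\[
\Sz(Q)=\ip{\Omega}{Q^{-1}\Omega}^{-1}\in M.
\]
When $M=E=\mathbb{C}$, Szeg\H{o}'s theorem identifies $\Sz(Q)$ with the geometric mean of the symbol of $Q$. Let $P_{0}$ be the projection of $\F(E)$ onto $M$.

\begin{proposition}\label{outer}
Let $Q$ be a positive invertible Toeplitz operator. There is an invertible element $g$ of $\A$ with $Q=g^{*}g$ and $\E_{0}(g)=\Sz(Q)^{1/2}$. For $a\in M_{+}$, we have $a\leq\Sz(Q)$ if and only if $aP_{0}\leq Q$.
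\end{proposition}

\begin{proof}
Put $d=\Sz(Q)^{1/2}$ and $\zeta=Q^{-1}\Omega d$. The zeroth component of $\zeta$ is $d^{-1}$. If $\eta\in E^{\otimes n}$, then by (T3) the component of $Q(\zeta\otimes\eta)$ in $\F(E)\otimes E^{\otimes n}$ is $d\eta$. So for $\eta'$ homogeneous of degree at least $n$,
\[
\ip{\zeta\otimes\eta'}{Q(\zeta\otimes\eta)}=\ip{\zeta\otimes\eta'}{d\eta}=\ip{\eta'}{\eta},
\]
the inner products being those of $\F(E)$. By symmetry, the outer terms agree for all homogeneous $\eta$ and $\eta'$. Since $Q$ is invertible, $\eta\mapsto\zeta\otimes\eta$ extends to an operator $k\in\mathcal{L}(\F(E))$ with $k^{*}Qk=I$. Its Fourier coefficients are the components of $\zeta$, so $k\in\A$.

Now $Qk$ is Toeplitz and $Qk\Omega=\Omega d$. By (T2), $g=k^{*}Q$ lies in $\A$. We have $gk=I$ and $\E_{0}(g)=d$. The idempotent $I-kg$ lies in $\A_{1}$ and so is zero. Thus $k=g^{-1}$ and $Q=g^{*}g$.

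Finally, $P_{0}g=dP_{0}$. So $aP_{0}\leq g^{*}g$ is equivalent to $d^{-1}ad^{-1}P_{0}\leq I$, that is, to $a\leq d^{2}$.
\end{proof}

We call $g$ the \emph{outer factor} of $Q$. The next lemma is a form of Bessel's inequality, and its case of equality is the source of the rigidity in our results.

\begin{lemma}\label{bessel}
Let $X_{j}\in\A_{n_{j}}$ be finitely many elements, and put $x_{j}=\E_{n_{j}}(X_{j})$. Suppose that $Q=\sum X_{j}^{*}X_{j}$ is invertible, with outer factor $g$. Then $\sum x_{j}^{*}x_{j}\leq\Sz(Q)$. If equality holds, then $X_{j}=x_{j}\Sz(Q)^{-1/2}g$ for every $j$.
\end{lemma}

\begin{proof}
The elements $Y_{j}=X_{j}g^{-1}$ satisfy $\sum Y_{j}^{*}Y_{j}=I$. By (\ref{parseval}),
\[
\sum_{j}\sum_{n}\E_{n}(Y_{j})^{*}\E_{n}(Y_{j})=1.
\]
Since $\E_{n_{j}}(Y_{j})=x_{j}\Sz(Q)^{-1/2}$, the inequality follows. Equality forces all the other coefficients of each $Y_{j}$ to vanish.
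\end{proof}

By a \emph{partition} we mean a finite family $(\xi_{i})$ of homogeneous elements of $\A$, possibly of different degrees, with $\sum\xi_{i}^{*}\xi_{i}=I$. To estimate their images without assuming complete boundedness, we use the noncommutative little Grothendieck inequality of Pisier and Haagerup \cite{Ha85}: if $\phi$ is a bounded linear map from a $C^{*}$-algebra to a Hilbert space, then
\begin{equation}\label{GT}
\sum\|\phi(a_{i})\|^{2}\leq\|\phi\|^{2}\Big(\Big\|\sum a_{i}^{*}a_{i}\Big\|+\Big\|\sum a_{i}a_{i}^{*}\Big\|\Big).
\end{equation}

\begin{lemma}\label{bounds}
\begin{enumerate}
\item[(i)] If $\pi$ is a bounded representation of $\A$ on a Hilbert space, then $\sum\pi(\xi_{i})^{*}\pi(\xi_{i})\leq2\|\pi\|^{4}I$ for every partition $(\xi_{i})$.
\item[(ii)] If $\alpha:\A\to\B$ is a bounded isomorphism, then there is a $c>0$ such that $\sum\alpha(\xi_{i})^{*}\alpha(\xi_{i})\geq cI$ for every partition $(\xi_{i})$.
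\end{enumerate}
\end{lemma}

\begin{proof}
Write $\xi_{i}=v_{i}a_{i}$ with $a_{i}=|\xi_{i}|$, so that $\sum a_{i}^{2}=1$. Since $\|\pi(\xi_{i})x\|\leq\|\pi\|\|\pi(a_{i})x\|$, part (i) follows from (\ref{GT}) applied to $a\mapsto\pi(a)x$.

For (ii), apply (\ref{GT}) to $a\mapsto\alpha(a^{*})^{*}x$ to get $\sum\|\alpha(a_{i})^{*}x\|^{2}\leq2\|\alpha\|^{2}\|x\|^{2}$. Since $\|x\|^{2}=\sum\ip{\alpha(a_{i})^{*}x}{\alpha(a_{i})x}$, the Cauchy--Schwarz inequality gives
\[
\sum\|\alpha(a_{i})x\|^{2}\geq\frac{\|x\|^{2}}{2\|\alpha\|^{2}}.
\]
It remains to show that if $v$ is homogeneous and $p=v^{*}v$ is a projection, then $\alpha(v)$ is bounded below on the range of $\alpha(p)$, with a bound independent of $v$. For $\varepsilon>0$, let $g\in\B$ be the outer factor of
\[
Q=\alpha(v)^{*}\alpha(v)+\alpha(1-p)^{*}\alpha(1-p)+\varepsilon I,
\]
and put $b=\alpha^{-1}(g^{-1})$. Both $\alpha(vb)$ and $\alpha((1-p)b)$ are contractions. Since $\|pb\|=\|vb\|$, we obtain $\|b\|\leq2\|\alpha^{-1}\|$. Hence $Q\geq(2\|\alpha\|\|\alpha^{-1}\|)^{-2}I$, and we let $\varepsilon\to0$.
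\end{proof}

Our extremal problem takes its values in $M$, so the existence of a maximum needs an argument.

\begin{lemma}\label{greatest}
Let $\D\subseteq M_{+}$ be nonempty and ultraweakly compact. Suppose that $0\leq a\leq b\in\D$ implies $a\in\D$. Suppose also that $\sum m_{j}^{*}a_{j}m_{j}\in\D$ for all finite families $a_{j}\in\D$ and $m_{j}\in M$ with $\sum m_{j}^{*}m_{j}=1$. Then $\D$ has a greatest element, and this element is central.
\end{lemma}

\begin{proof}
Taking the $m_{j}$ to be central projections, we see that the central elements of $\D$ form an upward directed set. By compactness there is a largest one, $h$. Suppose that $a\in\D$ and $a\not\leq h$. Then $pap\geq(h+\varepsilon)p$ for some $\varepsilon>0$ and some nonzero projection $p$. Choose partial isometries $v_{j}$ with $v_{j}v_{j}^{*}\leq p$ whose initial projections are orthogonal and add up to the central support $z$ of $p$. For a finite set $J$ of indices, put $q=\sum_{j\in J}v_{j}^{*}v_{j}$. Then
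\[
h+\varepsilon q\leq\sum_{j\in J}v_{j}^{*}av_{j}+(1-q)h(1-q)\in\D.
\]
In the limit, $h+\varepsilon z\in\D$, contrary to the choice of $h$.
\end{proof}

We come to the key step. It requires no assumption on $E$.

\begin{theorem}\label{extremal}
Suppose that $M=N$ and that $\alpha:\A\to\B$ is a bounded isomorphism with $\E_{0}\circ\alpha=\E_{0}$. Then there is an invertible $g\in\B$ such that $\beta=\Ad(g)\circ\alpha$ has the following properties.
\begin{enumerate}
\item[(i)] $\E_{0}\circ\beta=\E_{0}$, and $\beta(a)=a$ for all $a\in M$.
\item[(ii)] The bimodule map $S:E\to F$ given by $S\eta=\E_{1}(\beta(\eta))$ is a contraction.
\item[(iii)] If $\eta\in E$ and $\ip{S\eta}{S\eta}=\ip{\eta}{\eta}$, then $\beta(\eta)=S\eta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\K$ be the ultraweak closure of the set of operators $\sum\alpha(\xi_{i})^{*}\alpha(\xi_{i})$, where $(\xi_{i})$ runs over all partitions. By Lemma \ref{bounds}, $\K$ is a compact set of positive invertible Toeplitz operators on $\F(F)$. If $(\eta_{j})$ is a partition and $(\xi_{ij})_{i}$ is a partition for each $j$, then $(\xi_{ij}\eta_{j})$ is a partition. Passing to limits, we find that
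\begin{equation}\label{invariance}
\sum_{j}\alpha(\eta_{j})^{*}Q_{j}\alpha(\eta_{j})\in\K\qquad\text{whenever }Q_{j}\in\K.
\end{equation}

Let $\D=\{a\in M_{+}:a\leq\Sz(Q)\text{ for some }Q\in\K\}$. The last assertion of Proposition \ref{outer} shows that $\D$ is ultraweakly compact. Let $(m_{j})$ be a partition consisting of elements of $M$, and let $Q_{j}\in\K$ have outer factors $g_{j}$. The constant term of $g_{j}\alpha(m_{j})$ is $\Sz(Q_{j})^{1/2}m_{j}$, so Lemma \ref{bessel} gives
\[
\sum m_{j}^{*}\Sz(Q_{j})m_{j}\leq\Sz\Big(\sum\alpha(m_{j})^{*}Q_{j}\alpha(m_{j})\Big).
\]
By (\ref{invariance}) and Lemma \ref{greatest}, $\D$ has a greatest element $h$, which is central. Choose $Q\in\K$ with $\Sz(Q)=h$, and let $g$ be its outer factor. Since $\E_{0}(g)=h^{1/2}$ is central, $\beta=\Ad(g)\circ\alpha$ satisfies $\E_{0}\circ\beta=\E_{0}$. It follows that $\beta(E)\subseteq\B_{1}$ and that $S$ is a bimodule map. To treat $M$ and $E$ together, we put $Sa=a$ for $a\in M$.

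Let $\eta$ belong to $M$ or to $E$, with $\|\eta\|\leq\frac12$, and consider the partition
\begin{equation}\label{test}
\eta_{1}=\eta,\qquad\eta_{2}=\tfrac12,\qquad\eta_{3}=\big(\tfrac34-\eta^{*}\eta\big)^{1/2}.
\end{equation}
Put $X_{j}=g\alpha(\eta_{j})=\beta(\eta_{j})g$. If $n_{j}$ is the degree of $\eta_{j}$, then $X_{j}\in\B_{n_{j}}$ and $\E_{n_{j}}(X_{j})=(S\eta_{j})h^{1/2}$. By (\ref{invariance}), $Q'=\sum X_{j}^{*}X_{j}$ lies in $\K$. Lemma \ref{bessel} and the maximality of $h$ give
\[
h\big(1-\ip{\eta}{\eta}+\ip{S\eta}{S\eta}\big)\leq\Sz(Q')\leq h.
\]
As $h$ is central and invertible, this proves (ii).

If $\ip{S\eta}{S\eta}=\ip{\eta}{\eta}$, then both inequalities are equalities. By Lemma \ref{bessel},
\[
\beta(\eta_{j})g=(S\eta_{j})g',\qquad j=1,2,3,
\]
where $g'$ is the outer factor of $Q'$. The case $j=2$ says that $g'=g$, and then the case $j=1$ says that $\beta(\eta)=S\eta$. This proves (iii) and, when $\eta\in M$, the rest of (i).
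\end{proof}

\section{Applications to isomorphisms and derivations}

In order to apply Theorem \ref{extremal} to a general isomorphism, we must first arrange that it preserve constant terms. Since ultraweak continuity is not assumed, we begin with a substitute for it. Until Theorem \ref{main}, $\alpha:\A\to\B$ is a bounded isomorphism, and
\[
\rho=\E_{0}\circ\alpha:\A\to N,\qquad\iota=\alpha^{-1}|_{N}:N\to\A.
\]
These are bounded homomorphisms, and $\rho\circ\iota=id$.

\begin{lemma}\label{leading}
Let $(b_{n})$ be a bounded sequence in $\A$ that tends ultraweakly to $0$. If $\eta\in F^{\otimes m}$ and $\alpha(b_{n})\in\eta+\B_{m+1}$ for all $n$, then $\eta=0$.
\end{lemma}

\begin{proof}
Suppose $\eta\neq0$. Let $p$ be the support of $|\eta|$ and put $e=\iota(p)\neq0$. Replacing $b_{n}$ by $b_{n}e$, we may assume that $b_{n}=b_{n}e$. By (\ref{parseval}) there is a unit vector $x\in H$ with $ex\neq0$. Fix $\varepsilon>0$. Since $b_{n}x\to0$ weakly, there are convex combinations $c_{j}$ of the $b_{n}$ with $\sum_{j}4^{j}\|c_{j}x\|^{2}\leq\varepsilon$. Let $k_{l}$ be the inverse of the outer factor of
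\[
Q_{l}=I+\sum_{j\leq l}4^{j}c_{j}^{*}c_{j}.
\]
Then $\|k_{l}\|\leq1$, and $\|c_{j}k_{l}\|\leq2^{-j}$ for $j\leq l$. Moreover $\E_{0}(k_{l})=\ip{\Omega}{Q_{l}^{-1}\Omega}^{1/2}$ is a positive contraction, so
\[
\ip{x}{k_{l}x}\geq\ip{x}{Q_{l}^{-1}x}\geq\ip{x}{Q_{l}x}^{-1}\geq1-\varepsilon.
\]
An ultraweak cluster point $k\in\A$ of $(k_{l})$ therefore satisfies $\|c_{j}k\|\leq2^{-j}$ for all $j$, and $\|kx-x\|^{2}\leq2\varepsilon$. If $\varepsilon$ is small, then $ek\neq0$.

Let $\zeta$ be the leading coefficient of $\alpha(ek)=p\alpha(k)$. Then $p\zeta=\zeta$, so $\eta\zeta\neq0$ by (\ref{support}). Thus $\eta\zeta$ is the leading coefficient of $\alpha(c_{j}k)=\alpha(c_{j})\alpha(ek)$ for every $j$. But $\|\alpha(c_{j}k)\|\to0$, a contradiction.
\end{proof}

\begin{lemma}\label{tails}
There is an orthogonal family of central projections of $N$, with sum $1$, each member $z$ of which satisfies $\|z\rho|_{\A_{n}}\|\to0$ as $n\to\infty$.
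\end{lemma}

\begin{proof}
Fix $\varepsilon>0$, and let $z_{n}(\varepsilon)$ be the largest central projection $z$ for which $\|z\rho|_{\A_{n}}\|\leq\varepsilon$. These projections increase with $n$. We claim that $w=1-\sup_{n}z_{n}(\varepsilon)$ is zero.

Fix $n$ and put $C=\|\iota\|$. Take a maximal orthogonal family of nonzero projections $q_{j}\leq w$ for which there are $X_{j}\in\iota(q_{j})\A_{n}\iota(q_{j})$ with $\rho(X_{j})=q_{j}$ and $\|X_{j}\|\leq C^{2}/\varepsilon$. Suppose that $r=w-\sum q_{j}$ is not zero, and let $z\leq w$ be its central support. There is a $b$ in the unit ball of $\A_{n}$ with $\|z\rho(b)\|>\varepsilon$. The spectral theorem yields a nonzero projection $p\leq z$ and an $a\in N$ with $\|a\|\leq1/\varepsilon$ and $a\rho(b)=p$. Choose a nonzero partial isometry $v$ with $vv^{*}\leq p$ and $v^{*}v\leq r$. Then $\rho$ maps $\iota(v^{*}a)\,b\,\iota(v)$ to $v^{*}v$, which contradicts maximality. So $\sum q_{j}=w$.

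Averaging over signs shows that $\sum\|\iota(q_{j})x\|^{2}$ and $\sum\|\iota(q_{j})^{*}x\|^{2}$ are at most $C^{2}\|x\|^{2}$. Hence the finite sums of the $X_{j}$ have norm at most $C^{4}/\varepsilon$. An ultraweak cluster point $X\in\A_{n}$ of these sums satisfies $\iota(q_{j})X=X_{j}$, so $q_{j}\rho(X)=q_{j}$ for all $j$. Thus $b_{n}=\iota(w)X$ satisfies $\rho(b_{n})=w$. The sequence $(b_{n})$ is bounded and $b_{n}\in\A_{n}$, so it tends ultraweakly to $0$. Lemma \ref{leading} gives $w=0$, as claimed.

Now let $z_{0}$ be a nonzero central projection, and let $\omega$ be a normal state with $\omega(z_{0})=1$. For $j\geq1$, choose $n_{j}$ so that $\omega(1-z_{n_{j}}(1/j))\leq4^{-j}$. Then $z=z_{0}\wedge\bigwedge_{j}z_{n_{j}}(1/j)$ is nonzero and $\|z\rho|_{\A_{n}}\|\to0$. Zorn's lemma completes the proof.
\end{proof}

The gauge action now provides a homotopy that lets us compare the two diagonals.

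\begin{proposition}\label{diagonal}
The restriction of $\rho$ to $M$ is an isomorphism of $M$ onto $N$.
\end{proposition}

\begin{proof}
If $a$ is an element of a von Neumann algebra with $\|a\|>1$, then $a'a$ is a nonzero projection for some contraction $a'$. It follows that a bounded homomorphism $\psi$ that annihilates no nonzero projection satisfies
\begin{equation}\label{below}
\|a\|\leq\|\psi\|\,\|\psi(a)\|\quad\text{for all }a.
\end{equation}
Since $\B_{1}$ contains no nonzero idempotent, this applies to $\rho|_{M}$, which is therefore injective.

For $0\leq r<1$, put $\tau_{r}(X)=\sum r^{n}\E_{n}(X)$, and let $\tau_{1}=id$. These are contractive endomorphisms of $\A$, and $r\mapsto\tau_{r}$ is norm continuous on $[0,1)$. Let $z$ belong to the family in Lemma \ref{tails}. If $\|X\|\leq1$, then $X-\tau_{r}(X)$ has norm at most $2$ and lies within $n(1-r^{n})$ of $\A_{n}$. Hence
\[
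\limsup_{r\to1}\|z\rho-z\rho\circ\tau_{r}\|\leq2\|z\rho|_{\A_{n}}\|\quad\text{for every }n.
\]
So if $\psi_{r}=\rho\circ\tau_{r}\circ\iota$, then $r\mapsto z\psi_{r}$ is norm continuous on all of $[0,1]$. Note that $\psi_{1}=id$ and that $\psi_{0}(N)\subseteq\rho(M)$.

Idempotents on a norm continuous path are similar. So for each projection $p\in N$, the idempotent $z\psi_{r}(p)$ is similar to $zp$. Taking $p$ central and letting $z$ vary, we see that $\psi_{r}$ fixes every central projection. In particular, it maps $Nz$ into itself. Taking $p\leq z$, we see from (\ref{below}) that the maps $\psi_{r}|_{Nz}$ are bounded below, uniformly in $r$ and $z$. A norm continuous path of uniformly bounded below operators that contains the identity consists of invertible operators. Thus $\psi_{0}(Nz)=Nz$.

Given $a\in N$, choose $a_{z}\in Nz$ with $\psi_{0}(a_{z})=az$. The $a_{z}$ are uniformly bounded, and $a'=\sum_{z}a_{z}$ satisfies $z\psi_{0}(a')=\psi_{0}(a_{z})=az$ for all $z$. So $\psi_{0}$ is surjective, and $\rho(M)=N$.
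\end{proof}

\begin{theorem}\label{general}
Let $E$ and $F$ be arbitrary $W^{*}$-correspondences, and let $\alpha:H^{\infty}(E)\to H^{\infty}(F)$ be a bounded isomorphism. Then
\[
\alpha=\Ad(g)\circ\alpha_{\sigma,u}\circ\beta_{0}\circ\alpha_{\gamma},
\]
where $g$ is invertible in $H^{\infty}(F)$, $(\sigma,u)$ is an isomorphism of $E$ onto $F$, $\gamma\in\mathbb{B}(E)$, and $\beta_{0}$ is an ultraweakly continuous automorphism of $H^{\infty}(E)$ that fixes $M$ and $\Erec$ elementwise. In particular, $\alpha$ is ultraweakly continuous.
\end{theorem}

\begin{proof}
Every algebra isomorphism between von Neumann algebras is a $*$-isomorphism followed by conjugation by an invertible element \cite{Ok} (see also \cite[Section 4.1]{Sa}). By Proposition \ref{diagonal}, after composing $\alpha$ with an inner automorphism we may assume that $\rho|_{M}$ is a $*$-isomorphism $\sigma$. We use $\sigma$ to identify $N$ with $M$. Then $\rho$ is the identity on $M$, and so it is a bimodule map.

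We first find $\gamma$. By self-duality, $\rho(\xi)=\ip{\gamma}{\xi}$ for some $\gamma\in E$ and all $\xi\in E$. Since $\rho$ is a left module map, $\gamma$ is central. From $\rho(\gamma^{n})=\ip{\gamma}{\gamma}^{n}$ we get $\|\gamma\|^{2n}\leq\|\rho\|\|\gamma\|^{n}$, so $\|\gamma\|\leq1$. If $p$ is the spectral projection of $\ip{\gamma}{\gamma}$ for $\{1\}$, then $\rho(\gamma^{n}p)=p$ for all $n$, and Lemma \ref{leading} gives $p=0$. Thus $\gamma\in\mathbb{B}(E)$.

Let $z_{i}$ be as in Lemma \ref{mobiuslemma}. We apply $\rho$ to (\ref{mobius}), with $\gamma z_{i}$ in place of $\gamma$, and use the identity $\ip{\gamma}{\Delta_{*}\xi}=\Delta\ip{\gamma}{\xi}$. This gives $z_{i}\rho(\alpha_{\gamma}(\xi))=0$ for all $i$ and all $\xi\in E$. So, replacing $\alpha$ by $\alpha\circ\alpha_{\gamma}$, we may assume that $\rho(E)=0$. For $n\geq1$, the bounded module map $\rho|_{E^{\otimes n}}$ vanishes on elementary tensors and hence is zero. If $X\in\A_{1}$, then $\rho(X-\Sigma_{l}(X))=\rho(X)$ for all $l$, so $\rho(X)=0$ by Lemma \ref{leading}. We have now arranged that $\E_{0}\circ\alpha=\E_{0}$.

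Let $\beta$ and $S$ be given by Theorem \ref{extremal}. Since $\beta$ fixes $M$, each map $\E_{m}\circ\beta|_{E^{\otimes n}}$ is a bounded module map. Checking on elementary tensors, we see that it is zero for $m<n$ and is $S^{\otimes n}$ for $m=n$. Let $X\in\A_{n}$, so that $\beta(\Sigma_{l}(X))\in\B_{n}$. If $\beta(X)$ had a leading coefficient of degree less than $n$, then every $\beta(X-\Sigma_{l}(X))$ would have the same one, contrary to Lemma \ref{leading}. Hence $\beta(\A_{n})\subseteq\B_{n}$, and therefore
\[
\E_{m}(\beta(X))=\sum_{n\leq m}\E_{m}\big(\beta(\E_{n}(X))\big),\qquad X\in\A.
\]
The right side is ultraweakly continuous in $X$. So $\beta$ is ultraweakly continuous on bounded sets, and hence everywhere by the Krein--\v{S}mulian theorem.

The map $\beta^{-1}$ also fixes $M$ and preserves constant terms, so the same reasoning gives $\beta^{-1}(\B_{n})\subseteq\A_{n}$. Consequently $S^{\otimes n}$ is invertible, with inverse $\E_{n}\circ\beta^{-1}|_{F^{\otimes n}}$. The bimodule map $P=S^{*}S$ thus satisfies
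\[
P\leq I,\qquad P^{\otimes n}\geq\|\beta^{-1}\|^{-2}I.
\]
By Lemma \ref{poincare}, $P$ is the identity on $\Erec$. The map $u=SP^{-1/2}$ is a unitary bimodule map of $E$ onto $F$, and Theorem \ref{extremal}(iii) shows that $\beta(\xi)=u\xi$ for $\xi\in\Erec$. We take $\beta_{0}=\alpha_{\sigma,u}^{-1}\circ\beta$. Since $\alpha_{\gamma}^{2}=id$, undoing the reductions gives the stated formula.
\end{proof}

For recurrent correspondences the factor $\beta_{0}$ disappears and boundedness is automatic. This gives our main result.

\begin{theorem}\label{main}
Let $E$ be a recurrent $W^{*}$-correspondence over $M$; for instance, let $E$ be any $W^{*}$-correspondence over a factor. Let $F$ be a $W^{*}$-correspondence over $N$. Then every algebra isomorphism $\alpha:H^{\infty}(E)\to H^{\infty}(F)$ has the form
\begin{equation}\label{normalform}
\alpha=\Ad(g)\circ\alpha_{\sigma,u}\circ\alpha_{\gamma},
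\end{equation}
where $g$ is invertible in $H^{\infty}(F)$, $(\sigma,u)$ is an isomorphism of $E$ onto $F$, and $\gamma\in\mathbb{B}(E)$. The vector $\gamma$ is unique, and $\alpha_{\sigma,u}$ is unique up to composition with $\Ad(v)$ for a unitary $v\in N$.
\end{theorem}

\begin{proof}
We show that $\alpha$ is bounded by an argument of the kind used in \cite{DHK,KK04}. Let $\mathfrak{S}$ be its separating space, that is, the set of norm limits of sequences $\alpha(X_{n})$ with $\|X_{n}\|\to0$. This is a closed ideal of $\B$. We use two standard results (see \cite[Chapter 5]{Da}). By Johnson's theorem, a homomorphism from a Banach algebra onto a semisimple Banach algebra is continuous. Applied to $\E_{0}\circ\alpha$, it gives $\mathfrak{S}\subseteq\B_{1}$. By the stability lemma, for every sequence $(b_{n})$ in $\B$ the norm closures of $b_{1}\cdots b_{n}\mathfrak{S}$ are eventually constant.

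If all the $b_{n}$ lie in $\mathfrak{S}$, then $b_{1}\cdots b_{n}\mathfrak{S}\subseteq\B_{n+1}$. These spaces are therefore eventually zero, and so are the products $b_{1}\cdots b_{n}$. On the other hand, $\B\cong\A$ is semiprime by Lemma \ref{semiprime}. Given a nonzero product $c=b_{1}\cdots b_{n}\in\mathfrak{S}$, we can thus choose $b_{n+1}\in\B c\subseteq\mathfrak{S}$ with $cb_{n+1}\neq0$. Hence $\mathfrak{S}=0$, and $\alpha$ is bounded by the closed graph theorem. Now Theorem \ref{general} applies, and $\beta_{0}=id$ because $\Erec=E$.

For uniqueness, note that in (\ref{normalform}) the element $\ip{\gamma}{\xi}$ is the only $a\in M$ with $\alpha(\xi-a)\in\B_{1}$. So $\alpha$ determines $\gamma$. It remains to consider an automorphism $(\sigma,u)$ of $F$ for which $\alpha_{\sigma,u}=\Ad(g)$. Put $g_{0}=\E_{0}(g)$. Comparing leading coefficients gives $\sigma=\Ad(g_{0})$ and $u\xi=g_{0}\xi g_{0}^{-1}$. Since $\sigma$ preserves adjoints, $g_{0}=vh$ with $v$ unitary and $h$ positive and central. The map $\xi\mapsto h\xi h^{-1}$ is then both positive and unitary, so it is the identity. Thus $\alpha_{\sigma,u}=\Ad(v)$.
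\end{proof}

Let $\Out(M,E)$ be the group of automorphisms $(\sigma,u)$ of $E$, modulo those implemented by unitaries of $M$. Let $\Out(H^{\infty}(E))$ be the group of all algebra automorphisms of $H^{\infty}(E)$, modulo the inner ones. Theorem \ref{main} has the following immediate consequence.

\begin{corollary}\label{out}
If $E$ is recurrent, then $((\sigma,u),\gamma)\mapsto\alpha_{\sigma,u}\circ\alpha_{\gamma}$ induces a bijection of $\Out(M,E)\times\mathbb{B}(E)$ onto $\Out(H^{\infty}(E))$. If, in addition, $\Z(E)=0$, then the groups $\Out(M,E)$ and $\Out(H^{\infty}(E))$ are isomorphic.
\end{corollary}

We turn to derivations. Here a Schur complement takes the place of the Szeg\H{o} functional.

\begin{theorem}\label{derivations}
If $E$ is recurrent, then every bounded derivation $\delta$ of $H^{\infty}(E)$ into itself is inner.
\end{theorem}

\begin{proof}
A bounded derivation of a Banach algebra leaves every primitive ideal invariant \cite{Si}. Since $\A/\A_{1}=M$ is semisimple, $\delta(\A_{1})\subseteq\A_{1}$. So if $\xi$ is an elementary tensor of degree $n\geq0$, then $\delta(\xi)\in\A_{n}$ and $\xi^{*}\delta(\xi)\in\A$. In this proof all partitions consist of elementary tensors, among which we count the elements of $M$. Consider the bounded representation
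\[
\pi(X)=\begin{pmatrix}X&\delta(X)\\0&X\end{pmatrix},
\]
and let $\K$ be the ultraweak closure of the set of operators
\[
\sum_{i}\pi(\xi_{i})^{*}\begin{pmatrix}I&0\\0&0\end{pmatrix}\pi(\xi_{i}),
\]
where $(\xi_{i})$ is a partition. By Lemma \ref{bounds}(i), $\K$ is compact. Each $Q\in\K$ has the form
\[
Q=\begin{pmatrix}I&y\\y^{*}&y^{*}y+D\end{pmatrix},
\]
where $y\in\A$ and $D$ is a positive Toeplitz operator.

Let $(\eta_{j})$ be a partition, and let $Q_{j}\in\K$ have parameters $y_{j},D_{j}$. As in (\ref{invariance}), $Q'=\sum\pi(\eta_{j})^{*}Q_{j}\pi(\eta_{j})$ lies in $\K$. Put $c_{j}=y_{j}\eta_{j}+\delta(\eta_{j})$. Multiplying out, we find that the parameters of $Q'$ are
\begin{equation}\label{schur}
y'=\sum\eta_{j}^{*}c_{j},\qquad
D'=\sum(c_{j}-\eta_{j}y')^{*}(c_{j}-\eta_{j}y')+\sum\eta_{j}^{*}D_{j}\eta_{j}.
\end{equation}
Note that $\E_{0}(\eta_{j}^{*}D_{j}\eta_{j})=\eta_{j}^{*}\E_{0}(D_{j})\eta_{j}$.

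Let $\D$ be the set of $a\in M_{+}$ with $a\leq\E_{0}(D)$ for some $Q\in\K$. It is ultraweakly compact, because $y\mapsto\|yx\|^{2}$ is ultraweakly lower semicontinuous for each $x\in H$. By (\ref{schur}) and Lemma \ref{greatest}, it has a greatest element $h$, which is central. Choose $Q\in\K$, with parameters $y,D$, such that $\E_{0}(D)=h$. Let $\eta\in M\cup E$ have norm at most $\frac12$. Apply (\ref{schur}) to the partition (\ref{test}), with all $Q_{j}=Q$. Since $\E_{0}(D')\leq h$, we get
\begin{equation}\label{defect}
\sum_{j}\E_{0}\big((c_{j}-\eta_{j}y')^{*}(c_{j}-\eta_{j}y')\big)\leq h\ip{\eta}{\eta}-\ip{\eta}{h\eta}.
\end{equation}
In particular, the right side is positive. So the positive bimodule map $P\eta=(1+h)\eta(1+h)^{-1}$ of $E$ satisfies $P\leq I$. Its tensor powers are given by the same formula, so they are at least $(1+\|h\|)^{-1}I$. By Lemma \ref{poincare}, $P=I$, and the right side of (\ref{defect}) vanishes.

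By (\ref{parseval}), $c_{j}=\eta_{j}y'$ for each $j$. The case $j=2$ gives $y'=y$, and then the case $j=1$ gives $\delta(\eta)=\eta y-y\eta$. Thus the derivation $\delta'(X)=\delta(X)-(Xy-yX)$ vanishes on $M$ and on $E$. The automorphisms $\exp(t\delta')$ fix these generators, and they are ultraweakly continuous by Theorem \ref{general}. Hence they are all trivial, and $\delta'=0$.
\end{proof}

\section{Examples: Factors, Graphs and Crossed Products}

We now spell out the results for some familiar Hardy algebras, and then we show that the recurrence hypothesis is sharp.

\begin{example}\rm
Let $M$ be a factor. Then $\Z(E)$ is a Hilbert space and $\mathbb{B}(E)$ is its open unit ball. Theorems \ref{main} and \ref{derivations} hold with no restriction on $E$. When $M=\mathbb{C}$, they apply to $\mathcal{L}_{n}$ for every cardinal $n$. In this case Corollary \ref{out} identifies $\Out(\mathcal{L}_{n})$ with the M\"obius group of the ball, and we recover the theorem of Shamovich \cite{Sh26}.
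\end{example}

\begin{example}\rm
Let $E$ be the correspondence of a finite directed graph $\mathcal{Q}$, as in \cite[Section 5]{MS08}. A set of vertices gives an absorbing projection exactly when no edge leaves it. An edge that lies on a cycle cannot enter such a set from outside. An edge $e$ that lies on no cycle does enter one, namely the set of vertices that can be reached from $r(e)$. So $\Erec$ is spanned by the edges that lie on cycles.

If every edge lies on a cycle, then modulo inner automorphisms every automorphism of $H^{\infty}(\mathcal{Q})$ is composed of a symmetry of the graph, unitary transformations of parallel edges, and a M\"obius transformation whose parameter is supported on the loops. For instance, take the graph studied at the end of \cite{MS08}, which consists of a cycle with two edges $e,f$ and one loop $g$. The automorphisms of $E$ multiply the edges by scalars $\lambda_{e},\lambda_{f},\lambda_{g}\in\mathbb{T}$, and those implemented by unitaries of $M$ are the ones with $\lambda_{e}\lambda_{f}=\lambda_{g}=1$. So the classes of \emph{all} automorphisms are parametrized by
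\[
(\lambda_{e}\lambda_{f},\lambda_{g},\gamma)\in\mathbb{T}\times\mathbb{T}\times\mathbb{D}.
\]
\end{example}

Next let $\theta$ be a $*$-automorphism of $M$ and let $E={}_{\theta}M$. Then $H^{\infty}(E)$ is the analytic crossed product generated by $M$ and an isometry $U$ with $aU=U\theta(a)$, and $E^{\otimes n}=U^{n}M$. A central projection $w$ is absorbing exactly when $w\leq\theta(w)$. So $E$ is recurrent if and only if $\theta$ is conservative on the center of $M$. For these algebras the factor $\beta_{0}$ can be computed in the dissipative case as well.

\begin{proposition}
For every von Neumann algebra $M$ and every $*$-automorphism $\theta$ of $M$, each bounded automorphism of $H^{\infty}({}_{\theta}M)$ has the form (\ref{normalform}).
\end{proposition}

\begin{proof}
It suffices to show that the automorphism $\beta_{0}$ of Theorem \ref{general} has the form $\Ad(h)\circ\alpha_{id,u}$. By its construction, $\beta_{0}$ preserves $\A_{1}=U\A$. So $\beta_{0}(U)=Uf$ for some $f\in\A$, and $f$ commutes with $M$.

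If $w$ is absorbing, then $q=\theta(w)-w$ is orthogonal to $\theta^{n}(q)$ for $n\geq1$. So $\E_{n}(f)q=q\E_{n}(f)q=0$ for such $n$. If $c$ is the complement of the supremum of all these projections $q$, then $Uc\in\Erec$, so $fc=c$. Thus $f$ lies in the center of $M$. The same argument applies to $\beta_{0}^{-1}$ and shows that $f$ is invertible.

We have $\beta_{0}^{\pm1}(U^{n})=U^{n}\prod_{j<n}\theta^{j}(f)^{\pm1}$, so the sums $l_{n}=\sum_{j<n}\theta^{j}(\log|f|)$ are bounded. An ultraweak cluster point $l$ of their averages satisfies $l-\theta(l)=\log|f|$. With $h=e^{-l}$ we get $hUh^{-1}=U|f|$. So we may take $u\xi=\xi f|f|^{-1}$.
\end{proof}

Once the correspondence has multiplicity, recurrence is necessary.

\begin{proposition}\label{sharp}
A $W^{*}$-correspondence $E$ is recurrent if and only if every bounded automorphism of $H^{\infty}(E\oplus E)$ has the form (\ref{normalform}).
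\end{proposition}

\begin{proof}
If $E$ is recurrent, so is $E\oplus E$, and Theorem \ref{main} applies. Otherwise there is an absorbing projection $w$ with $G=wE(1-w)\neq0$. Let $e$ be the projection of $E\oplus E$ onto $G\oplus0$, and put $S=I+e$. An elementary tensor with two factors from $G\oplus0$ is zero, so $I\leq S^{\otimes n}\leq2I$. Therefore $\bigoplus_{n}S^{\otimes n}$ implements a bounded automorphism that fixes $M$ and sends $\xi$ to $S\xi$.

Suppose that this automorphism has the form (\ref{normalform}). Then $\gamma=0$. Comparing leading coefficients as in the proof of Theorem \ref{main}, we find that $S\xi=h\,u'(\xi)\,h^{-1}$, where $h\in M$ is positive, central and invertible, and $u'$ is a unitary bimodule map. By uniqueness of the polar decomposition, $S\xi=h\xi h^{-1}$. But this map acts in the same way on the two copies of $G$, and $S$ does not.
\end{proof}

\end{document}
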